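\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{microtype}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hh}{\mathcal H}
\newcommand{\Wk}{\mathcal W^k(\mathfrak{sl}_3)}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\wtype}{(\boldsymbol\ell;\boldsymbol\gamma)}
\newcommand{\no}[1]{\,{:}#1{:}\,}
\newcommand{\hT}{\widehat T}
\newcommand{\hJ}{\widehat J}

\title[Whittaker modules via half-integer orders]
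{Universal Whittaker modules for $\mathcal W^k(\mathfrak{sl}_3)$:
a short proof via half-integer orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamovi\'c and Yu realized universal Whittaker and generalized Whittaker
$\mathcal W^k(\mathfrak{sl}_3)$-modules as tensor products of a Virasoro
module and a Heisenberg module, found ordered bases for them, and decided
when they are irreducible. We give a simpler proof of these results.
Allowing the order to be a half-integer makes the ordinary Whittaker
modules a special case of the generalized ones. It also reduces the
irreducibility of the Virasoro factor to differentiation of polynomials.
The submodules of the tensor product are found by one induction on degree.
The proof applies to every noncritical level and every order in
$\frac12\mathbb Z_{>0}$.
\end{abstract}

\maketitle
\tableofcontents

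\section{Introduction}

Whittaker modules for the Virasoro algebra were introduced by Ondrus and
Wiesner \cite{OW09}. The irreducibility of their analogues of higher order
was settled by L\"u, Guo and Zhao \cite{LGZ11} and, by another method, by
Feli\'nska, Jask\'olski and Koszto{\l}owicz \cite{FJK12}. For $W$-algebras,
vectors of Whittaker type arise in gauge theory and in topological
recursion \cite{KMST13,BBCC24}.

Adamovi\'c and Yu \cite{AY26} recently described the modules generated by
such vectors over the universal principal $W$-algebra $\Wk$. The purpose of
this paper is to give a simpler proof of the three theorems stated in their
introduction. We fix $k\in\CC\setminus\{-3\}$ and work with weak modules.
The modes of the generators of weights two and three are denoted by $L(n)$
and $W(n)$.

Let $p\in\frac12\ZZ_{>0}$. We adopt the convention that
\emph{every mode or parameter whose index is not an integer is zero}.
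Given scalars $\boldsymbol\ell=(\ell_n)_{p\leq n\leq2p}$ and
$\boldsymbol\gamma=(\gamma_n)_{2p\leq n\leq3p}$, put $\ell_n=0$ for $n>2p$
and $\gamma_n=0$ for $n>3p$. A \emph{generalized Whittaker module of order
$p$ and type $\wtype$} is a module $M$ together with a generator $w\neq0$
such that
\begin{equation}\label{eq:whittaker}
L(n)w=\ell_nw\quad(n\geq p),\qquad W(n)w=\gamma_nw\quad(n\geq2p).
\end{equation}
It is \emph{universal} if each vector satisfying \eqref{eq:whittaker}, in
any module, is the image of $w$ under a unique homomorphism. In that case
it is denoted by $\mathbb M^k\wtype$. Let $\mathcal S$ be the set of
products
\[
L(m_1)\cdots L(m_r)W(n_1)\cdots W(n_s),\qquad
m_1\leq\cdots\leq m_r<p,\quad n_1\leq\cdots\leq n_s<2p,
\]
with integer indices and $r,s\geq0$. The module has an \emph{ordered basis}
if the family $(Sw)_{S\in\mathcal S}$ is a basis.

For integer $p$ these are the definitions of \cite{AY26}. For $p=\frac12$,
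the conditions \eqref{eq:whittaker} read
\[
L(n)w=\chi_1\delta_{n,1}w,\qquad W(n)w=\chi_2\delta_{n,1}w\qquad(n\geq1),
\]
where $(\chi_1,\chi_2)=(\ell_1,\gamma_1)$. So order $\frac12$ gives exactly
the ordinary Whittaker modules of \cite{AY26}, with the same notion of
ordered basis. Their universal module is written
$\mathbb M^k(\chi_1,\chi_2)$.

In the statements below, $M_p(\bt)$ and $H_p(\bb)$ are the induced Virasoro
and Heisenberg modules of Section~3. The algebra $\Wk$ acts on tensor
products through the realization of Romans \cite{R91}, in which the
Virasoro factor has central charge $c^{\Vir}=1-6(k+2)^2/(k+3)$.

\begin{theorem}[cf.~Theorem~\ref{thm:ordinary}]\label{intro:ordinary}
For $\chi_1\neq0$ and any $\chi_2$, the module $\mathbb M^k(\chi_1,\chi_2)$
exists and is irreducible. It has an ordered basis, and it is the tensor
product of a Virasoro Whittaker module with a highest weight Heisenberg
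module.
\end{theorem}

\begin{theorem}[cf.~Proposition~\ref{prop:factors} and
Theorem~\ref{thm:criterion}]\label{intro:main}
Suppose that $p\in\frac12\ZZ_{>0}$ and $(\ell_{2p},\gamma_{3p})\neq(0,0)$.
Then $\mathbb M^k\wtype$ exists, has an ordered basis, and is isomorphic to
$M_p(\bt)\otimes H_p(\bb)$ for suitable $\bt$ and $\bb$. It is irreducible
exactly when at least one of the numbers
\begin{equation}\label{eq:invariants}
\Delta=\ell_{2p}^{\,3}-\frac{27}{4}\gamma_{3p}^{\,2},\qquad
\Theta=2\ell_{2p}\gamma_{3p-1}-3\gamma_{3p}\ell_{2p-1}
\end{equation}
is nonzero.
\end{theorem}

\begin{theorem}[cf.~Theorem~\ref{thm:highest}]\label{intro:highest}
Suppose that $p\in\ZZ_{>0}$, that $b_p\neq0$, and that $M$ is a highest
weight Virasoro module of central charge $c^{\Vir}$. Then
$M\otimes H_p(\bb)$ is a generalized Whittaker module of order $p$ which is
not universal. It is irreducible exactly when $M$ is.
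\end{theorem}

These are Theorems~1.1--1.3 of \cite{AY26}, except that
Theorem~\ref{intro:main}, the main result, is stated there only for integer
$p$. Our proof removes three steps of the original argument.

First, the submodules of the tensor product are found in
\cite[Theorem~6.1]{AY26} by reconstructing the Virasoro and Heisenberg
modes through successive approximation. That requires substituting
infinite families of operators into normally ordered sums, together with
finiteness and contraction estimates for the substitution. We instead
filter the submodule generated by an arbitrary vector by the degrees of the
words applied to that vector. The usual induction behind the graded
Nakayama lemma then gives the result in a few lines
(Theorem~\ref{thm:submodules}).

Second, the ordinary Whittaker modules have a separate proof in
\cite[Lemma~6.6, Theorems~6.7 and~7.10]{AY26}, with a second expansion of
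$W(n)$ and arguments on lexicographically ordered triples. Here
Theorem~\ref{intro:ordinary} is the case $p=\frac12$ of
Theorem~\ref{intro:main}.

Third, \cite{AY26} relies on the irreducibility theorem for $M_p(\bt)$ from
\cite[Theorem~7]{LGZ11}. With half-integer orders, the two irreducible
cases of that theorem become a single case, which follows at once from the
filtration that we need anyway (Proposition~\ref{prop:virasoro}). Thus,
beyond the Poincar\'e--Birkhoff--Witt theorem and generalities on weak
modules, we quote only the relations of $\Wk$ and the formulas of its
realization.

The remaining ingredients come from \cite{AY26} and are proved again here.
They are the degrees assigned to the modes, the matrix of leading terms and
its use for the ordered basis, the passage from a basis to universality,
and the computations with the parameters. Filtrations of the same kind are
applied to irregular Heisenberg and Wakimoto modules in \cite{S26}.
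Half-integer orders are familiar for Virasoro irregular vectors, where they
are called half-integer ranks; see \cite{HNNT24,N26}. The realization in
two Heisenberg fields, which is also studied in \cite{AY26}, is not needed
for the three theorems and is not discussed here.

\subsection*{Notation}
\begin{itemize}
\item $V^{\Vir}(c^{\Vir})$ and $\Hh$: the universal Virasoro vertex algebra
and the rank one Heisenberg vertex algebra, with generators $T$ and $J$.
\item $V=M_p(\bt)\otimes H_p(\bb)$: the tensor product of the induced
modules, where $\bt=(t_n)_{p\leq n\leq2p}$ and $\bb=(b_n)_{0\leq n\leq p}$.
\item $\tau=t_{2p}$, $d=b_p$ and $D=2\tau-3d^2$. By our convention, $d=0$
if $p\notin\ZZ$.
\end{itemize}
Table~\ref{tab:cases} shows how all three theorems fall under the single
condition $D\neq0$.

\begin{table}[htbp]
\centering
\caption{The three theorems as cases of one construction.}
\label{tab:cases}
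\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\hline
Result & Module & Order & Reason for $D\neq0$\\
\hline
Theorem~\ref{intro:ordinary} & $V$ & $p=\frac12$ & $D=2\chi_1$\\
Theorem~\ref{intro:main} & $V$ & $p\in\frac12\ZZ_{>0}$
 & $d$ is a simple root of \eqref{eq:cubic}\\
Theorem~\ref{intro:highest} & a quotient of $V$, with $\bt=\boldsymbol0$
 & $p\in\ZZ_{>0}$ & $D=-3b_p^2$\\
\hline
\end{tabular}
\end{table}

Section~2 states the two facts about $\Wk$ that we quote. Section~3
introduces the filtration and studies $V$ over
$V^{\Vir}(c^{\Vir})\otimes\Hh$. Section~4 treats the restriction of $V$ to
$\Wk$ and proves Theorem~\ref{intro:highest}. Section~5 completes the
proofs of Theorems~\ref{intro:main} and~\ref{intro:ordinary}.

\section{The free field realization of $\Wk$}

In this section we record the form of the relations of $\Wk$ and its
Virasoro--Heisenberg realization. The generators are normalized as in
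\cite[Section~2]{AY26}.

\begin{proposition}[\cite{Zam85,A17}]\label{prop:relations}
The vertex algebra $\Wk$ is strongly generated by two fields
$L(z)=\sum_nL(n)z^{-n-2}$ and $W(z)=\sum_nW(n)z^{-n-3}$. On every module,
\begin{align*}
[L(m),L(n)]&\in\CC L(m+n)+\CC\Id,\\
[L(m),W(n)]&\in\CC W(m+n),\\
[W(m),W(n)]&\in\CC\no{L^2}(m+n)+\CC L(m+n)+\CC\Id.
\end{align*}
\end{proposition}

Fix a square root of $k+3$ and put
\[
\alpha_0=\frac{k+2}{\sqrt{k+3}},\qquad Q=\sqrt{\tfrac32}\,\alpha_0,\qquad
c^{\Vir}=1-6\alpha_0^2.
\]
The vertex algebra $V^{\Vir}(c^{\Vir})\otimes\Hh$ is generated by commuting
fields $T(z)=\sum_nT(n)z^{-n-2}$ and $J(z)=\sum_nJ(n)z^{-n-1}$ with
\[
[T(m),T(n)]=(m-n)T(m+n)+\frac{m^3-m}{12}\delta_{m+n,0}\,c^{\Vir},\qquad
[J(m),J(n)]=m\delta_{m+n,0}.
\]

\begin{proposition}[\cite{R91}; see also \cite{FL88,A17}]
There is a vertex algebra homomorphism
$\nu_k\colon\Wk\to V^{\Vir}(c^{\Vir})\otimes\Hh$ with
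\begin{equation}\label{eq:realization}
\begin{aligned}
\nu_k(L)&=T+\tfrac12\no{J^2}+Q\,\partial J,\\
\sqrt6\,\nu_k(W)&=2JT-\tfrac13\no{J^3}
+Q\bigl(\partial T-\no{J\partial J}\bigr)-\tfrac13Q^2\partial^2J.
\end{aligned}
\end{equation}
\end{proposition}

Modules for $V^{\Vir}(c^{\Vir})\otimes\Hh$ will be regarded as
$\Wk$-modules through $\nu_k$.

\section{Induced modules for $V^{\Vir}(c^{\Vir})\otimes\Hh$}

In this section we define the module $V$ and attach a filtration to each of
its vectors. We then treat the Virasoro and Heisenberg factors.

\subsection{The modules and their filtrations}

Fix $p\in\frac12\ZZ_{>0}$ and scalars $\bt=(t_n)_{p\leq n\leq2p}$ and
$\bb=(b_n)_{0\leq n\leq p}$. All other $t_n$ and $b_n$ are zero.

The brackets of the elements $T(n)$, $n\geq p$, involve only indices
greater than $2p$. Hence $T(n)\mapsto t_n$ is a character of the Lie
algebra that they span. Let $M_p(\bt)$ be the Virasoro module of central
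charge $c^{\Vir}$ induced from this character, and let $u$ be its
generator. Let $H_p(\bb)$ be the Heisenberg module induced from the
character $J(n)\mapsto b_n$, $n\geq0$. Explicitly,
$H_p(\bb)=\CC[y_1,y_2,\ldots]$, with
\[
J(0)=b_0,\qquad J(-n)=y_n,\qquad
J(n)=b_n+n\,\partial/\partial y_n\qquad(n\geq1).
\]
Both modules are restricted, so
\[
V=M_p(\bt)\otimes H_p(\bb)
\]
is a $V^{\Vir}(c^{\Vir})\otimes\Hh$-module. It is generated by
$w=u\otimes1$.

For $j\in\frac12\ZZ$, put
\[
X_j=T(p-j)-t_{p-j},\qquad Y_j=J(-j)-b_{-j}.
\]
We call $X_j$ for $j\in p+\ZZ$, and $Y_j$ for $j\in\ZZ$, \emph{letters of
degree $j$}. The other $X_j$ and $Y_j$ are zero. A \emph{word} is a product
of letters, and its degree is the sum of their degrees. Scalars are
multiples of the empty word, which has degree $0$. The letters of degree at
most $0$ annihilate $w$.

For two letters $X_i$ and $X_j$, the commutator $[X_i,X_j]$ equals
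$(j-i)(X_{i+j-p}+t_{2p-i-j})$, plus a central term if $i+j=2p$. Since $p>0$
and $t_n=0$ for $n>2p$, letters satisfy
\begin{equation}\label{eq:commutators}
\begin{gathered}
{}[X_i,X_j]=2j\,t_{2p}\,\delta_{i+j,0}
+(\text{a combination of words of degree}<i+j),\\
[Y_i,Y_j]=j\,\delta_{i+j,0},\qquad [X_i,Y_j]=0.
\end{gathered}
\end{equation}

For \emph{any} vector $v\in V$ and any $N\in\frac12\ZZ$, define
\[
F_N(v)=\operatorname{Span}\{Pv: P\text{ is a word of degree at most }N\}.
\]
By definition, a word of degree $j$ maps $F_N(v)$ into $F_{N+j}(v)$. We
write $F_N=F_N(w)$ and $\gr V=\bigoplus_NF_N/F_{N-1/2}$.

\begin{lemma}\label{lem:filtration}
\textup{(i)} We have $F_N=0$ for $N<0$. For each $v\in V$, we have
$F_N(v)=0$ for all sufficiently negative $N$.

\textup{(ii)} The space $\gr V$ is a polynomial ring with one variable
$x_j$ or $y_j$ for each letter $X_j$ or $Y_j$ of positive degree. These
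letters act as multiplication by their variables, and $X_{-j}$ acts as
$2j\,t_{2p}\,\partial/\partial x_j$.
\end{lemma}

\begin{proof}
Order the letters so that those of positive degree come first. By the
Poincar\'e--Birkhoff--Witt theorem, $V$ has a basis consisting of the
vectors $Pw$, where $P$ is an ordered word in letters of positive degree.
By \eqref{eq:commutators}, rewriting a word as a combination of ordered
words never raises the degree. So the basis vectors with $\deg P\leq N$
form a basis of $F_N$. This proves (i), because $v\in F_m$ implies
$F_N(v)\subseteq F_{N+m}$.

By \eqref{eq:commutators}, the letters of positive degree commute on
$\gr V$. The basis above therefore identifies $\gr V$ with the polynomial
ring. If $X_j$ is a letter with $j>0$, then $X_{-j}$ is a letter too, since
$2p\in\ZZ$. It annihilates $1$, and by \eqref{eq:commutators} it has the
same commutators with the variables as $2j\,t_{2p}\,\partial/\partial x_j$.
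\end{proof}

\subsection{The Virasoro and Heisenberg factors}

Part (ii) of the next proposition is the theorem of \cite[Theorem~7]{LGZ11}
and \cite{FJK12} mentioned in the introduction.

\begin{proposition}\label{prop:virasoro}
\textup{(i)} If $t_{2p}\neq0$, then $M_p(\bt)$ is irreducible.

\textup{(ii)} For $p\in\ZZ_{>0}$, the module $M_p(\bt)$ is irreducible if
and only if $(t_{2p},t_{2p-1})\neq(0,0)$.
\end{proposition}

\begin{proof}
(i) Identify $M_p(\bt)$ with $M_p(\bt)\otimes1\subseteq V$. In a nonzero
submodule, choose a nonzero vector $v\in F_N$ with $N$ minimal. Its class
in $F_N/F_{N-1/2}$ is a nonzero polynomial in the $x_j$. Minimality gives
$X_{-j}v=0$ for all $j>0$, so this polynomial is constant by
Lemma~\ref{lem:filtration}. Hence $N=0$, and $v$ is a multiple of the
generator $u$.

(ii) By (i) we may assume that $t_{2p}=0$. Then
$M_p(\bt)=M_{p-1/2}(t_p,\ldots,t_{2p-1})$, because both modules are induced
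from the same character of the same subalgebra. If $t_{2p-1}\neq0$, this
module is irreducible by (i). If $t_{2p-1}=0$, the character extends to the
span of the $T(n)$, $n\geq p-1$, by $T(p-1)\mapsto0$, since the brackets of
these elements have indices at least $2p-1$. The module induced from the
extension is a nonzero quotient of $M_p(\bt)$. The nonzero vector
$T(p-1)u$ vanishes in it, so $M_p(\bt)$ is reducible.
\end{proof}

For the Heisenberg factor we need the following standard fact.

\begin{lemma}\label{lem:heisenberg}
The subspaces of $V$ stable under all $T(n)$ and $J(n)$ are the spaces
$M'\otimes H_p(\bb)$, where $M'$ is a Virasoro submodule of $M_p(\bt)$.
\end{lemma}

\begin{proof}
A stable subspace $U$ is preserved by all $y_n$ and
$\partial/\partial y_n$. By Taylor's formula
$g(0)=\sum_\alpha(-y)^\alpha\partial_y^\alpha g/\alpha!$, it is also
preserved by evaluation at $y=0$. Hence
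$\sum_\alpha m_\alpha\otimes y^\alpha$ lies in $U$ if and only if every
$m_\alpha\otimes1$ does. Take $M'=\{m:m\otimes1\in U\}$. The converse is
clear.
\end{proof}

\section{Tensor products as $\Wk$-modules}

In this section we compute the leading terms of $L(n)$ and $W(n)$ on $V$.
This one computation yields the Whittaker conditions, the submodules and
the ordered basis.

\subsection{Leading terms}

Put $t=t(z)=\sum_nt_nz^{-n-2}$ and $b=b(z)=\sum_nb_nz^{-n-1}$. Define
scalars $\ell_n$ and $\gamma_n$, for all integers $n$, by substituting
these Laurent polynomials into \eqref{eq:realization}:
\begin{equation}\label{eq:type}
\begin{aligned}
\ell(z)=\sum_n\ell_nz^{-n-2}&=t+\tfrac12b^2+Q\,\partial b,\\
\gamma(z)=\sum_n\gamma_nz^{-n-3}&=\tfrac1{\sqrt6}\Bigl(2bt-\tfrac13b^3
+Q(\partial t-b\,\partial b)-\tfrac13Q^2\partial^2b\Bigr).
\end{aligned}
\end{equation}
Then $\ell_n=0$ for $n>2p$ and $\gamma_n=0$ for $n>3p$. With $\tau=t_{2p}$,
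$d=b_p$ and $D=2\tau-3d^2$, put
\[
B=\begin{pmatrix}1&d\\[1mm]2d/\sqrt6&(2\tau-d^2)/\sqrt6\end{pmatrix},
\qquad\text{so that}\qquad\det B=D/\sqrt6.
\]

By \emph{terms of degree less than $j$} we mean a possibly infinite linear
combination of words of degree less than $j$, in which only finitely many
summands are nonzero on any given vector. Such an operator maps $F_N(v)$
into $F_{N+j-1/2}(v)$ for all $v$ and $N$. For integer $p$, the following
expansion appears in the proof of \cite[Theorem~6.1]{AY26}.

\begin{lemma}\label{lem:leading}
For every $j\in\frac12\ZZ$, we have on $V$
\begin{equation}\label{eq:leading}
\binom{L(p-j)-\ell_{p-j}}{W(2p-j)-\gamma_{2p-j}}
=B\binom{X_j}{Y_j}+(\text{terms of degree less than }j).
\end{equation}
In particular, $w$ satisfies the Whittaker conditions \eqref{eq:whittaker}.
\end{lemma}

\begin{proof}
Write $T=t+\hT$ and $J=b+\hJ$. The modes $\hT(m)=X_{p-m}$ and
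$\hJ(m)=Y_{-m}$ are letters of degrees $p-m$ and $-m$. Subtracting
\eqref{eq:type} from \eqref{eq:realization} gives
\[
L-\ell=\hT+b\hJ+R_L,\qquad
\sqrt6\,(W-\gamma)=2b\hT+(2t-b^2)\hJ+R_W,
\]
where
\begin{align*}
R_L&=\tfrac12\no{\hJ^2}+Q\,\partial\hJ,\\
R_W&=2\hJ\hT-b\no{\hJ^2}-\tfrac13\no{\hJ^3}
+Q\bigl(\partial\hT-\partial(b\hJ)-\no{\hJ\partial\hJ}\bigr)
-\tfrac13Q^2\partial^2\hJ.
\end{align*}
We take the mode of index $p-j$ in the first identity and of index $2p-j$
in the second. In each summand of a mode, the indices of the factors add up
to the index of the mode. Normal ordering makes the sums finite on each
vector. If the index of the mode is not an integer, all summands vanish.

The series $R_L$ involves only $\hJ$, so the words in $R_L(p-j)$ have
degree $j-p$. Apart from modes of $\hJ$, a summand of $R_W(2p-j)$ has at
most one factor $\hT(m)$ or $b_m$. That factor has degree at most $p-m$,
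since $b_m=0$ for $m>p$. So the words in $R_W(2p-j)$ have degree at most
$p-(2p-j)=j-p$. As $p>0$, both remainders consist of terms of degree less
than $j$.

The coefficients of $b$ vanish above index $p$, where the coefficient is
$d$. Those of $2t-b^2$ vanish above index $2p$, where the coefficient is
$2\tau-d^2$. Hence the other terms contribute $X_j+dY_j$ and
$2dX_j+(2\tau-d^2)Y_j$, plus multiples of letters of smaller degree. This
proves \eqref{eq:leading}.

For $j\leq0$, the right-hand side of \eqref{eq:leading} annihilates $w$,
because $X_jw=Y_jw=0$ and $F_{j-1/2}=0$.
\end{proof}

\subsection{Submodules and the ordered basis}

\begin{theorem}\label{thm:submodules}
Suppose that $D\neq0$. Then the $\Wk$-submodules of $V$ are exactly the
spaces $M'\otimes H_p(\bb)$, where $M'$ is a Virasoro submodule of
$M_p(\bt)$. Consequently, for a quotient $M$ of $M_p(\bt)$, the
$\Wk$-module $M\otimes H_p(\bb)$ is irreducible if and only if $M$ is.
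\end{theorem}

\begin{proof}
Let $U$ be a $\Wk$-submodule and let $v\in U$. Multiplying
\eqref{eq:leading} by $B^{-1}$, we see that each letter $Z$ agrees, up to
terms of smaller degree, with a linear combination $Z'$ of a mode of $L$, a
mode of $W$ and $\Id$. If the word $Z_1\cdots Z_r$ has degree at most $N$,
replacing its letters one at a time gives
\[
Z_1\cdots Z_rv\equiv Z_1'\cdots Z_r'v\pmod{F_{N-1/2}(v)}.
\]
The vector on the right lies in $U$. Therefore
\[
F_N(v)\subseteq U+F_{N-1/2}(v)\qquad\text{for all }N.
\]
Since $F_N(v)=0$ for sufficiently negative $N$, induction gives
$F_N(v)\subseteq U$ for all $N$. Thus $U$ is stable under all $T(n)$ and
$J(n)$, and Lemma~\ref{lem:heisenberg} shows that it has the stated form.
The converse is immediate from \eqref{eq:realization}.

For the last assertion, write $M=M_p(\bt)/K$ and consider the submodules of
$V$ that contain $K\otimes H_p(\bb)$.
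\end{proof}

\begin{proposition}\label{prop:basis}
Suppose that $D\neq0$. Then $(V,w)$ is a generalized Whittaker module of
order $p$, of the type given by \eqref{eq:type}, and it has an ordered
basis.
\end{proposition}

\begin{proof}
Let $j>0$. Scalars have degree less than $j$, so by
Lemmas~\ref{lem:filtration} and~\ref{lem:leading} the modes $L(p-j)$ and
$W(2p-j)$ act on $\gr V$ as multiplication by the entries of
$B\binom{x_j}{y_j}$. Here a variable that does not occur is read as zero.
For $p\in\ZZ$ this is an invertible linear change of variables. For
$p\notin\ZZ$ the matrix $B$ is diagonal, and the variables are only
rescaled. In both cases, the classes of the vectors $Sw$, $S\in\mathcal S$,
are the monomials in the new variables, so they form a basis of $\gr V$.
The filtration is exhaustive and vanishes in negative degrees. Hence the
vectors $Sw$ form a basis of $V$.
\end{proof}

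\subsection{Highest weight modules as Virasoro factors}

\begin{theorem}\label{thm:highest}
Let $p\in\ZZ_{>0}$ and $b_p\neq0$. Let $M$ be a Virasoro module of central
charge $c^{\Vir}$ generated by a highest weight vector $u_h\neq0$ of weight
$h$. Then $(M\otimes H_p(\bb),u_h\otimes1)$ is a generalized Whittaker
module of order $p$ which is not universal. It is irreducible exactly when
$M$ is.
\end{theorem}

\begin{proof}
Take $\bt=\boldsymbol0$, so that $D=-3b_p^2\neq0$. The module $M$ is a
quotient of $M_p(\boldsymbol0)$. We obtain a surjection
$\pi\colon V\to M\otimes H_p(\bb)$ with $\pi(w)=u_h\otimes1$.
Proposition~\ref{prop:basis} shows that its target is a generalized
Whittaker module, and Theorem~\ref{thm:submodules} gives the irreducibility
statement. A homomorphism sending $u_h\otimes1$ to $w$ would be a left
inverse of $\pi$, since $w$ generates $V$. This is impossible, because
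$\pi$ annihilates the nonzero vector $(T(0)-h)w$.
\end{proof}

\section{Universal modules of Whittaker type}

It remains to show that $V$ is universal, to realize every type with
$(\ell_{2p},\gamma_{3p})\neq(0,0)$, and to rewrite
Proposition~\ref{prop:virasoro} in terms of the type. These steps follow
\cite[Section~7]{AY26}, with half-integer orders now included.

\subsection{Ordered bases and universality}

\begin{proposition}\label{prop:universal}
If a generalized Whittaker module $(M,w)$ has an ordered basis, then it is
universal.
\end{proposition}

\begin{proof}
Let $x$ be a vector satisfying \eqref{eq:whittaker} in some module. The
submodule that it generates is spanned by products of modes of $L$ and $W$
applied to $x$. Give these modes weights $2$ and $3$, respectively. A mode
of $\no{L^2}$ acts on any given vector as a finite sum of products
$L(m)L(n)$. So, by Proposition~\ref{prop:relations}, exchanging two
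adjacent factors changes a spanning vector by a finite combination of
spanning vectors of smaller weight. Modulo smaller weight, we may therefore
move the modes occurring in \eqref{eq:whittaker} to the right, where they
act as scalars, and put the other modes in order. By induction on weight,
the vectors $Sx$, $S\in\mathcal S$, span the submodule.

Now let $v\in\widetilde M$ satisfy \eqref{eq:whittaker}, and let
$G\subseteq M\oplus\widetilde M$ be the submodule generated by $x=(w,v)$.
The projection $G\to M$ takes the spanning family $(Sx)$ to the basis
$(Sw)$, so it is bijective. Thus $G$ is the graph of a homomorphism
$M\to\widetilde M$ with $w\mapsto v$. There is only one such homomorphism,
as $w$ generates $M$.
\end{proof}

\subsection{Determination of the tensor factors}

Comparing the coefficients of largest index in \eqref{eq:type} gives
\begin{equation}\label{eq:top}
\ell_{2p}=\tau+\tfrac12d^2,\qquad
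\sqrt6\,\gamma_{3p}=2d\tau-\tfrac13d^3.
\end{equation}
For $r\in\frac12\ZZ$ with $0<r\leq p$, the next coefficients are
\begin{equation}\label{eq:lower}
\binom{\ell_{2p-r}}{\gamma_{3p-r}}
=B\binom{t_{2p-r}}{b_{p-r}-Q(p+1)\delta_{r,p}}+E_r.
\end{equation}
The term containing $\delta_{r,p}$ is the whole contribution of the
derivatives in \eqref{eq:type}. The vector $E_r$ collects the monomials in
the $t_{2p-i}$ and $b_{p-i}$ that have at least two factors with $i>0$. In
each monomial the numbers $i$ add up to $r$. So $E_r$ involves only
parameters with $i<r$, and $E_1=0$ when $p\in\ZZ$.

\begin{proposition}\label{prop:factors}
Let $\wtype$ be a type of order $p$ with
$(\ell_{2p},\gamma_{3p})\neq(0,0)$. The polynomial
\begin{equation}\label{eq:cubic}
f(x)=4x^3-6\ell_{2p}x+3\sqrt6\,\gamma_{3p}
\end{equation}
has a simple root $d$; if $p\notin\ZZ$, we can and do take $d=0$. For each
such $d$ there are unique $\bt$ and $\bb$, with $b_p=d$, for which $w$ has
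type $\wtype$. They satisfy $D\neq0$, and
\[
\mathbb M^k\wtype\cong M_p(\bt)\otimes H_p(\bb).
\]
This module has an ordered basis.
\end{proposition}

\begin{proof}
A cubic with no simple root has a triple root. As $f$ has no quadratic
term, this would force $f=4x^3$, which is excluded. If $p\notin\ZZ$, then
$\gamma_{3p}=0$ and $\ell_{2p}\neq0$, so $0$ is a simple root.

The equations \eqref{eq:top} are equivalent to
$\tau=\ell_{2p}-\frac12d^2$ and $f(d)=0$. They give
$D=-\frac13f'(d)\neq0$. Thus $B$ is invertible, and \eqref{eq:lower} can be
solved uniquely for $t_{2p-r}$ and $b_{p-r}$, in increasing order of $r$.
For $p\in\ZZ$, only integer values of $r$ occur. For $p\notin\ZZ$, the
matrix $B$ is diagonal, and for each $r$ exactly one row has integer
indices. That row determines the one new parameter, and the other row reads
$0=0$.

Propositions~\ref{prop:basis} and~\ref{prop:universal} now show that $V$
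has an ordered basis and is universal.
\end{proof}

By Theorem~\ref{thm:submodules}, the generalized Whittaker modules of this
type are therefore the modules $M\otimes H_p(\bb)$, where $M$ is a nonzero
quotient of $M_p(\bt)$.

\subsection{The irreducibility criterion}

\begin{theorem}\label{thm:criterion}
Let $p\in\frac12\ZZ_{>0}$ and $(\ell_{2p},\gamma_{3p})\neq(0,0)$, and define
$\Delta$ and $\Theta$ by \eqref{eq:invariants}. Then $\mathbb M^k\wtype$ is
irreducible if and only if $(\Delta,\Theta)\neq(0,0)$.
\end{theorem}

\begin{proof}
Choose $\bt$ and $\bb$ as in Proposition~\ref{prop:factors}. By
Theorem~\ref{thm:submodules}, we have to decide when $M_p(\bt)$ is
irreducible. From \eqref{eq:top},
\[
\Delta=\tfrac18(2\tau+d^2)^3-\tfrac18d^2(6\tau-d^2)^2=\tfrac14\tau D^2.
\]
If $\Delta\neq0$, then $\tau\neq0$, and Proposition~\ref{prop:virasoro}(i)
applies.

If $\Delta=0$, then $\tau=0$ and $d\neq0$, because $D\neq0$. In particular
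$p\in\ZZ$. Multiply \eqref{eq:lower}, with $r=1$, on the left by the row
vector
\[
(-3\gamma_{3p},\,2\ell_{2p})=(d^3/\sqrt6,\,d^2).
\]
The product of this row with $B$ is $(3d^3/\sqrt6,\,0)$, so we obtain
$\Theta=3d^3t_{2p-1}/\sqrt6$. By Proposition~\ref{prop:virasoro}(ii), the
module $M_p(\bt)$ is irreducible exactly when $\Theta\neq0$.
\end{proof}

\subsection{Ordinary Whittaker modules}

\begin{theorem}\label{thm:ordinary}
Let $\chi_1\neq0$, $\chi_2\in\CC$ and
$\beta=\sqrt{3/2}\,\bigl(\chi_2/\chi_1+\frac32\alpha_0\bigr)$. Then
\[
\mathbb M^k(\chi_1,\chi_2)\cong M_1(\chi_1,0)\otimes H_{1/2}(\beta),
\]
where $H_{1/2}(\beta)$ is the highest weight $\Hh$-module on which
$J(0)=\beta$. This module is irreducible and has an ordered basis.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:factors} and Theorem~\ref{thm:criterion} with
$p=\frac12$, for which $\Delta=\chi_1^3\neq0$. Equations \eqref{eq:top} and
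\eqref{eq:lower} read $t_1=\chi_1$ and $\sqrt6\,\chi_2=(2b_0-3Q)\chi_1$.
Hence $b_0=\beta$, and the Virasoro factor is
$M_{1/2}(\chi_1)=M_1(\chi_1,0)$.
\end{proof}

\begin{remark}
The same tensor product can be viewed as having order $1$, with
$t_2=b_1=0$, as in \cite{AY26}. Then $D=0$. For $n\geq1$, the quadratic
terms of $W(1-n)$ coming from $\hJ\hT$ have degree $n$, the same as the
linear term $\sqrt{2/3}\,\chi_1J(-n)$, and a finer ordering is needed to
separate them. At order $\frac12$ these quadratic terms have degree
$n-\frac12$, so they do not contribute to the leading term.
\end{remark}

\end{document}
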